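\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{Contractible closed geodesics\\ and aspherical three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\cHZ}{c^{\circ}_{HZ}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\vspace{.15cm}\noindent{\sc Step #1.} {\it #2}}

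\begin{document}

\maketitle

\begin{abstract}
A closed three-manifold carries a Riemannian metric without contractible
closed geodesics if and only if it is aspherical. We prove the ``if'' part,
which is a converse to the Lyusternik--Fet theorem and is false in every
higher dimension. The main case is that of graph manifolds which admit no
metric of nonpositive curvature. Our construction works in all dimensions for
manifolds glued from cusped pieces with transverse fibres. It follows that, in
dimension three, asphericity is exactly the borderline for almost existence of
contractible periodic orbits in the cotangent bundle and for finiteness of the
$\pi_1$-sensitive Hofer--Zehnder capacity.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Throughout, $M$ denotes a smooth manifold which is closed and connected, but
not necessarily orientable, and $\tM$ denotes its universal cover. Recall that
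$M$ is \emph{aspherical} if $\pi_j(M)=0$ for all $j\ge2$. Geodesics are
nonconstant and have unit speed. If $M$ is not aspherical, then the minimax
argument of Lyusternik and Fet~\cite{LF} (see also~\cite{Kl}) produces a
\emph{contractible} closed geodesic for every Riemannian metric on $M$. We are
interested in the converse: does an aspherical manifold carry a metric for
which no closed geodesic is contractible? For surfaces the answer is yes, by
uniformization. We settle the question in dimension three.

\begin{theoremABC}[Converse to the Lyusternik--Fet theorem]\label{thm:main}
Every closed connected aspherical three-manifold $M$ carries a smooth
Riemannian metric such that all geodesics $\R\to\tM$ are proper maps. In
particular, this metric has no contractible closed geodesic.
\end{theoremABC}

The classical source of such metrics is nonpositive sectional curvature, by
the Cartan--Hadamard theorem. Leeb~\cite{Le} showed that a Haken manifold with
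at least one hyperbolic piece admits a nonpositively curved metric. He also
found closed graph manifolds which admit none. Whether a graph manifold is
nonpositively curved depends on its gluing data through the equations of
Buyalo and Kobel'skii; see the survey~\cite{BS}. Absence of conjugate points is
a weaker sufficient condition, and a three-manifold which has a metric without
conjugate points but no nonpositively curved one is constructed in the recent
preprint~\cite{OAI}. For manifolds modelled on a single Thurston geometry,
Theorem~\ref{thm:main} follows from the well known description of the
geodesics. What is new in the theorem is that it covers \emph{all} aspherical
graph manifolds, with no condition on the gluing data. For metrics without
contractible closed geodesics on tori, see~\cite{Pt}.

The dimension in Theorem~\ref{thm:main} cannot be raised. For each $n\ge4$
there is a closed aspherical $n$-manifold whose fundamental group has
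unsolvable word problem~\cite[Chapter~11]{Da}. By an observation of Gromov,
every metric on such a manifold has contractible closed geodesics;
see~\cite{Na}.

Theorem~\ref{thm:main} answers a question in Hamiltonian dynamics. Say that
$T^*M$ has the \emph{contractible almost existence property} if the following
holds: whenever a closed connected hypersurface is a regular level $\{H=c\}$
of a smooth function on $T^*M$, almost every nearby level carries a
nonconstant contractible periodic orbit of $H$. Barraud, Damian, Humili\`ere
and Oancea~\cite{BDHO} conjecture this property for all nonaspherical $M$, and
they suggest asphericity as the borderline between existence and nonexistence
of contractible orbits. Their evidence on the aspherical side comes from
nonpositively curved manifolds.

The associated numerical invariant is the \emph{$\pi_1$-sensitive
Hofer--Zehnder capacity} $\cHZ(DT^*M)$ of the open unit disc bundle. Call a
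smooth compactly supported function $H:DT^*M\to[0,\infty)$ \emph{admissible}
if it equals its maximum on a nonempty open set and has no nonconstant
contractible periodic orbit of period at most one. Then
$$
  \cHZ(DT^*M):=\sup\{\max H\mid \text{$H$ admissible}\}.
$$
By monotonicity and scaling, finiteness of this number does not depend on the
metric. Finally, a contact manifold is \emph{hypertight} if it has a contact
form without contractible closed Reeb orbits.

\begin{theoremABC}[The borderline in dimension three]\label{thm:borderline}
For a closed connected three-manifold $M$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $M$ is aspherical.
\item[\rm(ii)] $M$ has a metric without contractible closed geodesics.
\item[\rm(iii)] The canonical contact structure on the cosphere bundle of $M$
is hypertight.
\item[\rm(iv)] $T^*M$ does not have the contractible almost existence
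property.
\item[\rm(v)] $\cHZ(DT^*M)=\infty$.
\end{enumerate}
\end{theoremABC}

Our contribution to this circle of implications is (i)$\Rightarrow$(ii). The
circle is closed by applying the finiteness theorems of
Albers--Frauenfelder--Oancea~\cite{AFO} and Frauenfelder--Pajitnov~\cite{FP}
to a finite cover of $M$.

Geometrization reduces Theorem~\ref{thm:main} to the next result, which holds
in every dimension. A \emph{generalized graph manifold} is glued from
truncated finite volume quotients of products $\HH^m\times\R^k$, with $m\ge2$
and $k\ge0$, by affine maps of their flat boundaries. It has \emph{transverse
fibres} if the Euclidean factors of adjacent pieces have no direction in
common; see Definition~\ref{def:graph}.

\begin{theoremABC}[Generalized graph manifolds]\label{thm:graph}
Every generalized graph manifold $M$ with transverse fibres carries a smooth
Riemannian metric such that all geodesics $\R\to\tM$ are proper maps.
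\end{theoremABC}

This class contains the closed irreducible graph manifolds of Frigerio, Lafont
and Sisto~\cite{FLS}. In each dimension $n\ge4$ some of these do not even
admit a locally CAT(0) metric.

Here is the idea of the proof. We choose the flat metrics on the gluing
hypersurfaces so that the fibres of adjacent pieces are \emph{orthogonal}. In
general the pieces then cannot remain local products: we have to give the
fibration of each piece a connection with nonzero curvature. This acts as a
magnetic field on the nonpositively curved base, and shrinking the fibres
makes the field weak. A geodesic in $\tM$ may cross a lifted gluing
hypersurface, be turned around by the field, and cross it again. But this
happens only if the geodesic is almost parallel to the fibres. By
orthogonality it is then almost horizontal on the other side, and seen from
there the detour looks like a straight segment with two small corners.
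Negative curvature absorbs these corners.

Several ingredients of the construction are borrowed. The modification of
hyperbolic cusps is that of Leeb~\cite{Le}. Orthogonal fibres are the defining
feature of the flip manifolds which Kapovich and Leeb~\cite{KL} use as large
scale models of graph manifolds. Shrinking the fibres is the collapse of
Cheeger and Gromov~\cite{CG}. Large scale comparison cannot exclude an
individual closed geodesic, and the new step is the exact statement about
wall crossing in Theorem~\ref{thm:walls}.

Section~\ref{sec:graph} introduces generalized graph manifolds and constructs
the metric. In Section~\ref{sec:geodesics} we study its geodesics, first in a
single piece and then globally, and obtain Theorem~\ref{thm:graph}.
Section~\ref{sec:three} specializes to dimension three and contains the proofs
of Theorems~\ref{thm:main} and~\ref{thm:borderline}.

\section{Generalized graph manifolds}\label{sec:graph}

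The goal of this section is a metric with the properties (P1--P5) listed at
its end. Nothing else about the metric is used afterwards. On each piece it is
of the following standard type.

\begin{remark}[Kaluza--Klein metrics]\label{rem:KK}\rm
Let $(Y,g_Y)$ be a Riemannian manifold and $A$ a one-form on $Y$ with values
in $\R^k$. Equip $Y\times\R^k\ni(y,\zeta)$ with the metric
\begin{equation}\label{eq:KK}
  g=g_Y+|d\zeta+A|^2.
\end{equation}
The projection $\pi:Y\times\R^k\to Y$ is a Riemannian submersion. Vectors in
$\ker d\pi$ are called \emph{vertical}. Let $\gamma(s)=(c(s),\zeta(s))$ be a
geodesic. The Euler--Lagrange equations say that
\begin{equation}\label{eq:lorentz}
  \mu:=\dot\zeta+A(\dot c)\in\R^k\ \text{ is constant},\qquad
  \inner{\nabla_s\dot c}{\xi}=\inner{\mu}{dA(\xi,\dot c)}
  \quad\forall\xi\in T_cY.
\end{equation}
The \emph{base speed} $v:=|\dot c|$ is constant as well, since
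$v^2+|\mu|^2=1$. The vertical part of $\dot\gamma$ is the vector $(0,\mu)$,
and $|\dot\gamma-(0,\mu)|=v$.
\end{remark}

\subsection{Definition}

Fix $m\ge2$ and $k\ge0$. Let $\Gamma\subset\Isom(\HH^m)\times\Isom(\R^k)$ act
freely and properly discontinuously on $\HH^m\times\R^k$. Assume that the
image of the projection $\Gamma\to\Isom(\HH^m)$ is a noncocompact lattice and
that its kernel acts cocompactly on $\R^k$. Choose a $\Gamma$-invariant family
of pairwise disjoint closed horoballs in $\HH^m$, one at each parabolic fixed
point. Each horoball has coordinates $(t,x)\in[0,\infty)\times\R^{m-1}$ in
which the metric reads $dt^2+e^{-2t}|dx|^2$. Its stabilizer in $\Gamma$
preserves $t$ and acts on $(x,z)\in\R^{m-1}\times\R^k$ by Euclidean motions
with linear parts $(P,Q)\in O(m-1)\times O(k)$.

For $\tau>0$, let $Y_\tau$ be what remains of $\HH^m$ after the set
$\{t>\tau\}$ has been removed from every horoball. The compact manifold
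$$
  N=\Gamma\backslash(Y_\tau\times\R^k)
$$
is called a \emph{piece of type $(m,k)$}. Its boundary is flat and carries the
parallel distribution $V$ tangent to the factor $\R^k$. Different values of
$\tau$ give diffeomorphic pieces, and the coordinates $(x,z)$ identify their
boundaries affinely.

\begin{definition}\label{def:graph}\rm
Let $N_1,\dots,N_r$ be pieces of the same dimension, let $S$ be the disjoint
union of their boundaries, and let $\sigma:S\to S$ be an affine involution
without fixed points. Identifying each $p\in S$ with $\sigma(p)$ yields a
closed manifold $M$. If it is connected, we call it a \emph{generalized graph
manifold}. It has \emph{transverse fibres} if $V\cap\sigma_*V=0$ at every
point of $S$.
\end{definition}

The involution is allowed to preserve a component of $S$. The image of such a
component in $M$ is a one-sided hypersurface.

\subsection{Construction of the metric}\label{subsec:metric}

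Let $M$ be a generalized graph manifold with transverse fibres.

\begin{lemma}\label{le:boundary}
There is a parallel $\sigma$-invariant metric $h$ on $S$ which restricts to
$|dz|^2$ on $V$ and for which $V$ and $\sigma_*V$ are orthogonal.
\end{lemma}

\begin{proof}
Adding a parallel metric on $S$ to its pullback under $\sigma$ gives a
parallel $\sigma$-invariant metric $h'$. Let $E$ be the $h'$-orthogonal
complement of $V\oplus\sigma_*V$. Declare the splitting
$TS=V\oplus\sigma_*V\oplus E$ to be orthogonal, and equip the three summands
with $|dz|^2$, with its image under $\sigma$, and with $h'$, respectively.
\end{proof}

In the coordinates $(x,z)$ of a horoball we can write uniquely
\begin{equation}\label{eq:h}
  h=q(dx)+|dz+a\,dx|^2,
\end{equation}
where $q$ is a positive definite quadratic form on $\R^{m-1}$ and
$a:\R^{m-1}\to\R^k$ is linear. Since $h$ is invariant under the stabilizer of
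the horoball, all linear parts $(P,Q)$ of its elements satisfy
\begin{equation}\label{eq:invariance}
  aP=Qa,\qquad q\circ P=q.
\end{equation}

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and
$\chi=1$ on $[1,\infty)$. Fix also a smooth convex function $\varphi$ with
$\varphi(t)=e^{-t}$ for $t\le-1$ and $\varphi(t)=1$ for $t\ge1$. Given $L\ge1$
and $0<\eps\le e^{-L-3}$, set
$$
  f(t):=\eps\,\varphi(t+\log\eps),\qquad
  q_t:=\Bigl(1-\chi\bigl(\tfrac{t-2}{L}\bigr)\Bigr)|\cdot|^2
       +\chi\bigl(\tfrac{t-2}{L}\bigr)\,q,\qquad
  \tau:=2-\log\eps.
$$
The function $f$ is convex and nonincreasing. It equals $e^{-t}$ for
$t\le L+2$ and it equals $\eps$ for $t\ge\tau-1$. Truncate all pieces at
height $\tau$. On $Y_\tau\times\R^k$ define $g:=g_{\HH^m}+\eps^2|dz|^2$ over
the complement of the horoballs and
\begin{equation}\label{eq:metric}
  g:=dt^2+f(t)^2q_t(dx)+\eps^2\,|dz+\chi(t)\,a\,dx|^2,\qquad 0\le t\le\tau,
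\end{equation}
over each horoball. This metric is smooth, and it is $\Gamma$-invariant
by~(\ref{eq:invariance}). For $t\ge\tau-1$ it is the product $dt^2+\eps^2h$.
Since $\sigma$ preserves $h$, the metrics on the pieces fit together to a
smooth metric $g$ on $M$.

With $\zeta:=\eps z$, the metric on $Y_\tau\times\R^k$ has the
form~(\ref{eq:KK}). Outside the horoballs $g_Y$ is hyperbolic and $A=0$, and
inside them
$$
  g_Y=dt^2+f(t)^2q_t(dx),\qquad A=\eps\chi(t)\,a\,dx.
$$

It remains to fix $L$ and $\eps$. Diagonalize $q$ by an orthogonal change of
the coordinates $x$, and denote its eigenvalues by $\lambda_i$. Then
$$
  g_Y=dt^2+\sum_i f_i(t)^2dx_i^2,\qquad
  f_i(t)=f(t)\Bigl(1+(\lambda_i-1)\chi\bigl(\tfrac{t-2}{L}\bigr)\Bigr)^{1/2}.
$$
The curvature operator of such a metric is diagonal with respect to the
coordinate planes, with eigenvalues $-f_i''/f_i$ and $-f_i'f_j'/(f_if_j)$,
$i\ne j$. Hence the sectional curvature is nonpositive as soon as all $f_i$
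are convex and nonincreasing. On either side of the interval $[2,L+2]$ the
function $f_i$ is a constant multiple of $f$. On that interval
$f_i'/f_i=-1+O(1/L)$ and $f_i''/f_i=1+O(1/L)$, independently of $\eps$. As
there are only finitely many cusps, we can fix $L$ so large that $g_Y$ has
nonpositive curvature for every piece.

The two-form $dA=\eps\chi'(t)\,dt\wedge a\,dx$ is supported in the shells
$\{0\le t\le1\}$, where $g_Y$ does not depend on $\eps$. Therefore we can fix
$\eps$ so small that
\begin{equation}\label{eq:weak}
  |dA(\xi,\eta)|\le\beta\,|\xi|\,|\eta|,\qquad \beta:=\frac1{4000},
\end{equation}
for all tangent vectors $\xi,\eta$ of $Y_\tau$ at the same point and for every
piece.

Now lift $g$ to $\tM$. The components of the preimage of $S/\sigma$ are called
\emph{walls}, and the closures of the components of their complement are
called \emph{blocks}. The boundary components of $Y_\tau\times\R^k$ are simply
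connected, so the boundary components of the pieces are $\pi_1$-injective. By
van Kampen's theorem the pieces are $\pi_1$-injective in $M$. Thus each block
is a copy of the universal cover of a piece, and the blocks are glued in the
pattern of a tree. We summarize the construction.

\begin{enumerate}
\item[\rm(P1)] Every wall $W$ is isometric to a Euclidean space and separates
$\tM$. The walls have pairwise disjoint neighbourhoods isometric to
$W\times[-1,1]$.
\item[\rm(P2)] Every block has the form $X=Y\times\R^k$ with a
metric~(\ref{eq:KK}). Its walls are the sets $C\times\R^k$, where $C$ runs
through the components of $\partial Y$. Each $C$ is a Euclidean space, and
$\pi:C\times\R^k\to C$ is affine.
\item[\rm(P3)] The \emph{base} $Y$ is complete, simply connected,
nonpositively curved, and a Riemannian product near $\partial Y$. Define its
\emph{core} to be the complement of the sets $\{t>1\}$. All points within
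distance one of the core are interior points at which the sectional curvature
is $-1$. A path joining two different components of $\partial Y$ spends length
at least two in the core.
\item[\rm(P4)] The form $dA$ vanishes outside the core and
satisfies~(\ref{eq:weak}).
\item[\rm(P5)] Along a wall, the vertical vectors of the two adjacent blocks
are orthogonal to each other.
\end{enumerate}

The last assertion in~(P3) holds because such a path crosses the shells
$\{0\le t\le1\}$ of two different horoballs. Property~(P5) comes from
Lemma~\ref{le:boundary}, the only place where transversality of the fibres is
used.

\section{Geodesics in the universal cover}\label{sec:geodesics}

\subsection{Geodesics in a block}

Fix a block $X=Y\times\R^k$. Attaching a half-space $C\times[0,\infty)$ to
each component $C$ of $\partial Y$ turns $Y$ into a Hadamard manifold, in
which $Y$ and all the $C$ are convex subsets. In this subsection $C$ denotes
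either a component of $\partial Y$ or a point of $Y$, and
$$
  \rho:=\operatorname{dist}(\cdot,C):Y\to[0,\infty).
$$
If $C$ is a boundary component, then $\rho$ is smooth on all of $Y$. If $C$ is
a point, then $\rho$ is smooth on $Y\setminus C$. In both cases
$|\nabla\rho|=1$. The next three lemmata are versions of standard facts about
negative curvature, adapted to the situation where strict negativity is known
only near the core.

\begin{lemma}\label{le:hessian}
We have $\Hess\rho\ge0$ wherever $\rho$ is smooth. At such points of the core
$\Hess\rho(\xi,\xi)\ge\frac12|\xi|^2$ for all $\xi\perp\nabla\rho$.
\end{lemma}

\begin{proof}
The distance from a convex subset of a Hadamard manifold is a convex function.
Let $y$ lie in the core and consider the shortest geodesic from $C$ to $y$. If
$\rho(y)\le1$, then by~(P3) the set $C$ is a point and the curvature is $-1$
along this geodesic. So the restriction $U$ of $\Hess\rho$ to
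$\nabla\rho^\perp$ equals $\coth\rho(y)>1$ times the identity. If
$\rho(y)>1$, then along the final segment of length one $U$ satisfies the
Riccati equation $U'+U^2=I$. Its eigenvalues solve $u'=1-u^2$ with nonnegative
initial values. Hence they are at least $\tanh1>\frac12$ at $y$.
\end{proof}

\begin{lemma}[Small primitive]\label{le:gauge}
Let $C$ be a component of $\partial Y$. There is a smooth function
$u:Y\to\R^k$ such that $A_C:=A-du$ vanishes along $C$ and satisfies
$|A_C(\xi)|\le2\beta|\xi|$ for all $\xi\in TY$.
\end{lemma}

\begin{proof}
By~(P4) the restriction of $A$ to $C$ is closed, so it equals $du_0$ for some
$u_0:C\to\R^k$. Extend $u_0$ to $Y$ by integrating $A$ along the shortest
geodesics from $C$, and call the result $u$. Then $A_C(\nabla\rho)=0$
everywhere and $A_C=0$ along $C$.

Let $0\ne\xi\in T_yY$ be orthogonal to $\nabla\rho$. Transport it by the flow
of $\nabla\rho$ to a vector field $J(r)$, $0\le r\le\rho(y)$, along the
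shortest geodesic from $C$ to $y$. This field is nowhere zero and orthogonal
to $\nabla\rho$, and
$$
  \frac{d}{dr}A_C(J)=dA(\nabla\rho,J),\qquad
  \frac{d}{dr}|J|=\frac{\Hess\rho(J,J)}{|J|}.
$$
By~(P4) and Lemma~\ref{le:hessian} we have
$|\frac{d}{dr}A_C(J)|\le2\beta\frac{d}{dr}|J|$, both inside and outside the
core. Integration gives $|A_C(\xi)|\le2\beta|\xi|$.
\end{proof}

Put $\zeta_C:=\zeta+u$. Then $g=g_Y+|d\zeta_C+A_C|^2$, and in the coordinates
$(y,\zeta_C)$ the wall over $C$ is the Riemannian product $C\times\R^k$.
By~(\ref{eq:lorentz}) and Lemma~\ref{le:gauge}, every geodesic in $X$
satisfies
\begin{equation}\label{eq:drift}
  |\dot\zeta_C-\mu|=|A_C(\dot c)|\le v.
\end{equation}

Set $\delta:=\frac1{20}$. A smooth curve $c$ in $Y$, parametrized by arc
length, is called \emph{almost straight} if $|\nabla_s\dot c|\le\delta$
everywhere and $\nabla_s\dot c=0$ outside the core. We write
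$\psi\in[0,\pi]$ for the angle between $\dot c$ and $\nabla\rho$. Thus
$\frac{d}{ds}\rho(c)=\cos\psi$.

\begin{lemma}\label{le:angle}
Let $c:[0,\ell]\to Y$ be almost straight.

\noindent
$(i)$ If $C=\{c(0)\}$, then $\rho(c(s))\ge s/2$ for all $s$.

\noindent
$(ii)$ If $C$ is a component of $\partial Y$ and $\psi(0)<\pi/2$, then
$\psi\le\max\{\psi(0),\pi/3\}$ on $[0,\ell]$. If in addition $c$ joins two
different components of $\partial Y$, then $\psi(\ell)\le\pi/3$.
\end{lemma}

\begin{proof}
Let $\lambda:=\frac12$ on the core and $\lambda:=0$ elsewhere. Since
$\nabla_s\dot c\perp\dot c$, Lemma~\ref{le:hessian} gives
$$
  \frac{d}{ds}\cos\psi
  =\Hess\rho(\dot c,\dot c)+\inner{\nabla\rho}{\nabla_s\dot c}
  \ge\lambda\sin^2\psi-|\nabla_s\dot c|\sin\psi .
$$
So at times when $\pi/3\le\psi\le\pi/2$ we have $\dot\psi\le0$ outside the
core and
\begin{equation}\label{eq:decrease}
  \dot\psi\le\delta-\frac{\sqrt3}{4}<-\frac13
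\end{equation}
in the core. Consequently $\max\{\psi,\pi/3\}$ is nonincreasing once it is
smaller than $\pi/2$.

In case $(i)$ we have $\psi(s)\to0$ as $s\to0$. Hence $\psi\le\pi/3$ and
$\frac{d}{ds}\rho(c)\ge\frac12$ for as long as $c$ has not returned to $c(0)$.
So it never returns, and $(i)$ follows. The first assertion in $(ii)$ is now
clear too. Suppose that $c$ joins different boundary components and
$\psi(\ell)>\pi/3$. Then $\pi/3<\psi<\pi/2$ on all of $[0,\ell]$. By~(P3)
and~(\ref{eq:decrease}) the angle drops by at least $2/3>\pi/6$, a
contradiction.
\end{proof}

\begin{definition}\label{def:chain}\rm
A \emph{chain} in $Y$ is a concatenation $c_0,b_1,c_1,b_2,c_2,\dots$ of
curves, either infinite or ending with some $c_j$, with the following
properties.
\begin{enumerate}
\item[(a)] Each $c_i$ is almost straight and joins two different components of
$\partial Y$, and $c_0$ is transverse to $\partial Y$ at its initial point.
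\item[(b)] Each $b_i$ is a nonconstant straight segment in $\partial Y$.
\item[(c)] At each junction the direction changes by an angle of at most
$\delta$.
\end{enumerate}
\end{definition}

\begin{lemma}[Chains escape]\label{le:chain}
Let $C$ be the boundary component at which a chain starts. Then $\rho$ is
strictly increasing along the chain, and $\rho\ge\frac23(i-1)$ on $c_i$.
\end{lemma}

\begin{proof}
Transversality means that $\psi<\pi/2$ at the initial point. By
Lemma~\ref{le:angle}~$(ii)$ this persists along $c_0$, and $\psi\le\pi/3$ at
the end of $c_0$. Suppose that $\psi\le\pi/3$ at the end of $c_{i-1}$. A
junction increases $\psi$ by at most $\delta$, and $b_i$ is a geodesic, hence
almost straight. Two applications of Lemma~\ref{le:angle}~$(ii)$ show that
$\psi\le\pi/3+2\delta<\pi/2$ along $b_i$ and $c_i$, and that $\psi\le\pi/3$ at
the end of $c_i$. By induction, $\cos\psi\ge\cos(\pi/3+2\delta)>\frac13$
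everywhere after $c_0$. Each $c_i$ has length at least two, which gives the
lower bound for $\rho$.
\end{proof}

We call a geodesic in $X$ \emph{fast} if its base speed satisfies
$v\ge\frac1{200}$, and \emph{slow} otherwise. If $k=0$, then all geodesics are
fast. Slow geodesics have $|\mu|>\frac{99}{100}$.

\begin{lemma}\label{le:block}
$(i)$ The projection of a fast geodesic to $Y$, parametrized by arc length, is
almost straight.

\noindent
$(ii)$ Every geodesic ray $[0,\infty)\to X$ is proper.
\end{lemma}

\begin{proof}
By~(\ref{eq:lorentz}) and~(P4), the geodesic curvature of the projection
vanishes outside the core and is at most $\beta|\mu|/v\le200\beta=\delta$.
This is $(i)$. For fast rays, $(ii)$ follows from $(i)$ and
Lemma~\ref{le:angle}~$(i)$. Along a slow ray, (\ref{eq:drift}) shows that
$\inner{\zeta_C}{\mu}$ increases at a rate of at least $|\mu|(|\mu|-v)>0$,
where $C$ is any boundary component.
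\end{proof}

\subsection{Wall crossing}

The following theorem contains Theorem~\ref{thm:graph}.

\begin{theorem}[Wall crossing]\label{thm:walls}
Let $M$ be a generalized graph manifold with transverse fibres, equipped with
the metric of Subsection~\ref{subsec:metric}, and let $\gamma:\R\to\tM$ be a
geodesic.

\noindent
$(i)$ Either $\gamma$ is contained in a wall or it meets each wall at most
twice.

\noindent
$(ii)$ The map $\gamma$ is proper.
\end{theorem}

\begin{proof}
By~(P1), a geodesic which is tangent to a wall is a straight line in that
wall, and hence proper. So we assume from now on that $\gamma$ is transverse
to all walls. Then it crosses walls only finitely often in each bounded time
interval.

We use three names for compact nonconstant subarcs of $\gamma$. A
\emph{passage} is an arc between two consecutive wall crossings; it lies in a
single block. An \emph{excursion} from a wall $W$ is an arc between two
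consecutive crossings of $W$; it may cross other walls. A \emph{rebound} is a
passage which begins and ends on the same wall. The proof has five steps.

\step{1}{Every rebound $e:[0,T]\to X'$ in a block $X'$ is slow. Let $W$ be the
wall which contains its endpoints, and view the vertical part $\nu:=(0,\mu)$
of $\dot e$ as a constant vector field on the Euclidean space $W$. Then
$|\nu|>\frac{99}{100}$, and each of the vectors
\begin{equation}\label{eq:three}
  \dot e(0),\qquad \frac{e(T)-e(0)}{T},\qquad \dot e(T)
\end{equation}
differs from $\nu$ by at most $\frac1{100}$.}

\begin{proof}
Write $e=(c,\zeta)$ and $W=C\times\R^k$. The curve $c$ leaves $C$
transversally. If $e$ were fast, then Lemma~\ref{le:block}~$(i)$ and
Lemma~\ref{le:angle}~$(ii)$ would show that the distance from $C$ increases
strictly along $c$. This is impossible, since $c(T)\in C$. So
$v<\frac1{200}$ and $|\nu|>\frac{99}{100}$.

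The first and the third vector in~(\ref{eq:three}) differ from $\nu$ by $v$.
For the second one we use the product coordinates $(y,\zeta_C)$ on $W$. Since
$C$ is convex in the base, the distance of $c(0)$ and $c(T)$ in $C$ is at most
the length $vT$ of $c$. By~(\ref{eq:drift}) we have
$|\zeta_C(T)-\zeta_C(0)-\mu T|\le vT$. So the second vector differs from $\nu$
by at most $2v$.
\end{proof}

\step{2}{$(a)$ A passage which immediately precedes or follows a rebound is
fast. In particular, it is not a rebound.

\noindent
$(b)$ Let $\gamma_0,e_1,\gamma_1,e_2,\gamma_2,\dots$ be consecutive subarcs of
$\gamma$, where the $\gamma_i$ are passages in one block $X=Y\times\R^k$ and
the $e_i$ are rebounds. Assume that the sequence is infinite or ends with some
$\gamma_j$, $j\ge1$. Replace each $e_i$ by the straight segment which joins
its endpoints in the wall. Then the projection of the resulting curve to $Y$
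is a chain.}

\begin{proof}
Let $e$, $X'$, $W$ and $\nu$ be as in Step~1, and let $X=Y\times\R^k$ be the
block on the other side of $W$, with projection $\pi:X\to Y$. By~(P5) the
vector $\nu$ is orthogonal to the vertical vectors of $X$. Therefore
$|d\pi(\nu)|=|\nu|>\frac{99}{100}$. Since $d\pi$ does not increase lengths,
the images of the three vectors~(\ref{eq:three}) differ from $d\pi(\nu)$ by at
most $\frac1{100}$. Hence each image has length greater than $\frac{98}{100}$
and makes an angle of at most $\arcsin\frac1{99}<\delta/2$ with $d\pi(\nu)$.

The base speed in $X$ of a passage which precedes or follows $e$ is
$|d\pi(\dot e(0))|$ or $|d\pi(\dot e(T))|$, respectively. So this passage is
fast, and by Step~1 it is not a rebound. This proves~$(a)$.

In~$(b)$, every $\gamma_i$ is adjacent to a rebound. By~$(a)$ and
Lemma~\ref{le:block}~$(i)$, its projection $c_i$ is almost straight and joins
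two different components of $\partial Y$. It is transverse to $\partial Y$
because $\gamma$ is transverse to the walls. By~(P2) the segment which
replaces $e_i$ projects to a straight segment $b_i$ in $\partial Y$. Its
direction is the image of the second vector in~(\ref{eq:three}), so $b_i$ is
nonconstant. The angle estimate above shows that the direction changes by at
most $\delta$ at either end of $b_i$.
\end{proof}

\step{3}{Every excursion is a rebound.}

\begin{proof}
Suppose not. Among the excursions which are not rebounds choose one with the
least number of wall crossings. Let it be an excursion from $W$, and let $X$
be the block which it enters first. Since it is not a rebound, it leaves $X$
at least once through a wall different from $W$. Walls separate $\tM$, so
after leaving $X$ through such a wall it has to come back through the same
wall before it can reach $W$. The excursion therefore decomposes as
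$$
  \gamma_0,e_1,\gamma_1,\dots,e_j,\gamma_j,\qquad j\ge1,
$$
where the $\gamma_i$ are passages in $X$ and the $e_i$ are excursions from
other walls of $X$. Each $e_i$ has fewer wall crossings than the chosen
excursion, so it is a rebound. Step~2~$(b)$ now yields a chain which begins
and ends on the boundary component $\pi(W)$ of the base of $X$. This
contradicts Lemma~\ref{le:chain}.
\end{proof}

\step{4}{Part $(i)$ of the theorem holds.}

\begin{proof}
Three consecutive crossings of the same wall bound two adjacent excursions.
Both are rebounds by Step~3, and this contradicts Step~2~$(a)$.
\end{proof}

\step{5}{Part $(ii)$ of the theorem holds.}

\begin{proof}
A compact subset of $\tM$ meets only finitely many blocks, and we may reverse
time. So it suffices to show, for a block $X$ and a compact set $K\subset X$,
that $\gamma(s)\notin K$ for all large $s$. This is obvious if $\gamma$
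eventually stays outside $X$. If it eventually stays inside $X$, apply
Lemma~\ref{le:block}~$(ii)$.

In the remaining case $\gamma$ enters and leaves $X$ infinitely often. From
one of its entries onwards it is an infinite sequence
$\gamma_0,e_1,\gamma_1,\dots$ of passages $\gamma_i$ in $X$ and excursions
$e_i$ which meet $X$ only at their endpoints. By Steps~3 and~2~$(b)$ the
projections of the $\gamma_i$ are the curves $c_i$ of a chain. By
Lemma~\ref{le:chain} only finitely many of them meet $\pi(K)$.
\end{proof}

Steps 4 and 5 together establish Theorem~\ref{thm:walls}.
\end{proof}

\section{Three-manifolds and Hofer--Zehnder capacity}\label{sec:three}

We use geometrization in the following form. For orientable manifolds see
also~\cite[Chapter~1]{AFW}. Closed nonorientable aspherical three-manifolds
are Haken; for the decomposition in that generality see~\cite{Sc,Bo}.

\begin{theorem}[Geometrization~\cite{Th,Pe}]\label{thm:geometrization}
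Let $M$ be a closed connected aspherical three-manifold. Then one of the
following holds.

\noindent
$(a)$ $M$ has a metric for which $\tM$ is isometric to $\R^3$, $\HH^3$,
$\HH^2\times\R$, $\mathrm{Nil}$, $\widetilde{\mathrm{SL}}_2(\R)$ or
$\mathrm{Sol}$.

\noindent
$(b)$ There is a nonempty embedded surface $\Sigma\subset M$, whose components
are $\pi_1$-injective tori and Klein bottles, possibly one-sided, such that
the manifold obtained by cutting $M$ along $\Sigma$ is diffeomorphic to a
disjoint union of pieces of types $(3,0)$ and $(2,1)$. Moreover, the Seifert
fibres do not match along $\Sigma$: if both sides of a lift of a component of
$\Sigma$ to $\tM$ are of type $(2,1)$, then the two infinite cyclic groups of
deck transformations generated by their regular fibres intersect trivially.
\end{theorem}

\begin{lemma}\label{le:is-graph}
In case $(b)$, $M$ is a generalized graph manifold with transverse fibres.
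\end{lemma}

\begin{proof}
Let $M'$ be the cut manifold. Its boundary is a double cover of $\Sigma$, and
$M$ is recovered from $M'$ by gluing with the covering involution $\sigma$.
Choose a flat metric on $\Sigma$ and lift it to $\partial M'$. Then $\sigma$
is affine. Every diffeomorphism between closed flat surfaces is isotopic to an
affine one. After an isotopy in a collar we may therefore assume that the
identification of $M'$ with a union of pieces is affine on the boundary. The
regular fibre of a piece of type $(2,1)$ acts on the universal cover of a
boundary component as a translation in the direction $V$. Two nonzero
translations in a discrete group which generate trivially intersecting
subgroups are linearly independent. Hence $V\cap\sigma_*V=0$.
\end{proof}

The next lemma is well known. We include the short proof.

\begin{lemma}\label{le:geometries}
In each of the six spaces in case $(a)$ all geodesics are proper.
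\end{lemma}

\begin{proof}
The first three spaces are Hadamard manifolds.

The spaces $\mathrm{Nil}$ and $\widetilde{\mathrm{SL}}_2(\R)$ have the
form~(\ref{eq:KK}) with $k=1$, where $Y$ is the Euclidean or the hyperbolic
plane and $dA$ is $b$ times the area form for a constant $b\ne0$. A geodesic
$(c,\zeta)$ with $v=0$ is a vertical line. If $v>0$, then
by~(\ref{eq:lorentz}) the curve $c$ has constant signed curvature $-\mu b/v$.
So it is either proper or a circle. In the latter case $\mu\ne0$, and $c$ runs
around a disc $D$, clockwise if $\mu b>0$ and counterclockwise if $\mu b<0$.
By Stokes' theorem, $\zeta$ changes during each period $T$ by
$$
  \mu T-\int_cA=\mu T+\sign(\mu)\,|b|\area(D)\ne0.
$$
Hence the geodesic is proper.

The metric of $\mathrm{Sol}$ is $e^{2z}dx^2+e^{-2z}dy^2+dz^2$. The momenta
$e^{2z}\dot x$ and $e^{-2z}\dot y$ are constant along a geodesic. If both
vanish, the geodesic is a line parallel to the $z$-axis. Otherwise assume, by
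symmetry, that the first one is nonzero. Then $x$ is monotone. During the unit
time interval after a visit to a given compact set, $|\dot x|$ is bounded below
by a positive constant. If there were such visits at arbitrarily large times,
then $|x|$ would tend to infinity, which is absurd. The same argument applies
in negative time.
\end{proof}

We turn to the nonaspherical case, for which we rely on two published results.
Let $Q$ be a closed connected oriented manifold. Then $\cHZ(DT^*Q)$ is finite
if the Hurewicz map $\pi_2(Q)\to H_2(Q;\Z)$ is nonzero~\cite{AFO}. It is also
finite if $Q$ is rationally inessential, and in particular if $Q$ is simply
connected and of positive dimension~\cite{FP}.

\begin{proposition}\label{pr:finite}
If the closed connected three-manifold $M$ is not aspherical, then
$\cHZ(DT^*M)<\infty$.
\end{proposition}

\begin{proof}
Let $Q\to M$ be a finite Riemannian cover. The pullback of an admissible
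function to $DT^*Q$ is admissible, so $\cHZ(DT^*M)\le\cHZ(DT^*Q)$. We may thus
assume that $M$ is orientable. It suffices to find a finite cover which is
simply connected or contains a nonseparating embedded sphere, since such a
sphere is nonzero in homology.

If $M$ is irreducible, then $\pi_2(M)=0$ by the sphere theorem. An infinite
fundamental group would make $\tM$ contractible. Hence $\pi_1(M)$ is finite
and we take $Q=\tM$.

If $M$ is reducible and contains no nonseparating sphere, then $M=M_1\#M_2$,
where both groups $\pi_1(M_i)$ are nontrivial by the Poincar\'e
conjecture~\cite{Pe}. They are residually finite~\cite{He,Pe}, so they
surject onto nontrivial finite groups $F_i$. Let $Q$ be the cover defined by
the kernel of $\pi_1(M_1)*\pi_1(M_2)\to F_1\times F_2$. The graph dual to the
lifts of the connecting sphere is the complete bipartite graph on $|F_2|$ and
$|F_1|$ vertices. It contains a cycle, so one of these lifts does not
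separate $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case $(a)$ of Theorem~\ref{thm:geometrization} apply
Lemma~\ref{le:geometries}. In case $(b)$ apply Lemma~\ref{le:is-graph} and
Theorem~\ref{thm:walls}~$(ii)$. A contractible closed geodesic would lift to a
periodic geodesic in $\tM$, and a periodic map is not proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borderline}]
The implication (i)$\Rightarrow$(ii) is Theorem~\ref{thm:main}. Since the
geodesic flow is a Reeb flow on the cosphere bundle, (ii) implies~(iii).

Assume~(iii). Up to sign, the contact form is the restriction of the Liouville
form to a fibrewise starshaped hypersurface $Z\subset T^*M$. The fibres of
$Z\to M$ are two-spheres, so $\pi_1(Z)\to\pi_1(T^*M)$ is an isomorphism. Thus
no closed characteristic of $Z$ is contractible in $T^*M$, and the same is
true for all fibrewise dilates of $Z$. Choose a smooth function on $T^*M$
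whose level $s$ is regular and equal to $sZ$ for all $s$ near $1$. It shows
that~(iv) holds.

If $\cHZ(DT^*M)$ is finite, then so is the capacity of every disc bundle of
larger radius. By the almost existence theorem of Hofer and Zehnder~\cite{HZ},
in the $\pi_1$-sensitive form of Macarini and Schlenk~\cite{MS}, almost every
hypersurface in a thickening of a closed hypersurface in such a disc bundle
carries a contractible closed characteristic. Therefore (iv) implies~(v).
Finally, (v) implies~(i) by Proposition~\ref{pr:finite}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AFO} P.~Albers, U.~Frauenfelder and A.~Oancea,
Local systems on the free loop space and finiteness of the Hofer--Zehnder
capacity, {\it Math. Ann.} {\bf 367} (2017), 1403--1428.

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton,
{\it 3-manifold groups}, EMS Series of Lectures in Mathematics,
European Mathematical Society, 2015.

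\bibitem{BDHO} J.-F.~Barraud, M.~Damian, V.~Humili\`ere and A.~Oancea,
Contribution to: B.~Albach et al., Open problems in billiards and quantitative
symplectic geometry, Preprint 2026, arXiv:2602.12896.

\bibitem{Bo} F.~Bonahon, Geometric structures on 3-manifolds,
in {\it Handbook of geometric topology}, North-Holland, 2002, 93--164.

\bibitem{BS} S.~Buyalo and P.~Svetlov,
Topological and geometric properties of graph-manifolds,
{\it St. Petersburg Math. J.} {\bf 16} (2005), 297--340.

\bibitem{CG} J.~Cheeger and M.~Gromov,
Collapsing Riemannian manifolds while keeping their curvature bounded,~I,
{\it J. Differential Geom.} {\bf 23} (1986), 309--346.

\bibitem{Da} M.W.~Davis, {\it The geometry and topology of Coxeter groups},
Princeton University Press, 2008.

\bibitem{FP} U.~Frauenfelder and A.~Pajitnov,
Finiteness of $\pi_1$-sensitive Hofer--Zehnder capacity and equivariant loop
space homology, {\it J. Fixed Point Theory Appl.} {\bf 19} (2017), 3--15.

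\bibitem{FLS} R.~Frigerio, J.-F.~Lafont and A.~Sisto,
{\it Rigidity of high dimensional graph manifolds},
Ast\'erisque {\bf 372}, 2015.

\bibitem{He} J.~Hempel, Residual finiteness for 3-manifolds,
in {\it Combinatorial group theory and topology}, Ann. of Math. Stud.
{\bf 111}, Princeton University Press, 1987, 379--396.

\bibitem{HZ} H.~Hofer and E.~Zehnder,
{\it Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem{KL} M.~Kapovich and B.~Leeb,
3-manifold groups and nonpositive curvature,
{\it Geom. Funct. Anal.} {\bf 8} (1998), 841--852.

\bibitem{Kl} W.~Klingenberg, {\it Lectures on closed geodesics},
Springer-Verlag, 1978.

\bibitem{Le} B.~Leeb, 3-manifolds with(out) metrics of nonpositive curvature,
{\it Invent. Math.} {\bf 122} (1995), 277--289.

\bibitem{LF} L.A.~Lyusternik and A.I.~Fet,
Variational problems on closed manifolds,
{\it Dokl. Akad. Nauk SSSR} {\bf 81} (1951), 17--18.

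\bibitem{MS} L.~Macarini and F.~Schlenk,
A refinement of the Hofer--Zehnder theorem on the existence of closed
characteristics near a hypersurface,
{\it Bull. London Math. Soc.} {\bf 37} (2005), 297--300.

\bibitem{Na} A.~Nabutovsky,
Fundamental group and contractible closed geodesics,
{\it Comm. Pure Appl. Math.} {\bf 49} (1996), 1257--1270.

\bibitem{OAI} OpenAI, A three-manifold without conjugate points and without a
nonpositively curved metric, Preprint, September 2026, github.com/openai/math.

\bibitem{Pe} G.~Perelman, The entropy formula for the Ricci flow and its
geometric applications; Ricci flow with surgery on three-manifolds; Finite
extinction time for the solutions to the Ricci flow on certain
three-manifolds, Preprints 2002--2003, arXiv:math/0211159, math/0303109,
math/0307245.

\bibitem{Pt} A.~Petrunin, Tori without contractible closed geodesics,
Preprint 2026, arXiv:2611.33500.

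\bibitem{Sc} P.~Scott, The geometries of 3-manifolds,
{\it Bull. London Math. Soc.} {\bf 15} (1983), 401--487.

\bibitem{Th} W.P.~Thurston, Three dimensional manifolds, Kleinian groups and
hyperbolic geometry, {\it Bull. Amer. Math. Soc.} {\bf 6} (1982), 357--381.

\end{thebibliography}
\end{document}
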